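\documentclass[a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\QI}{QI}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\dist}{d}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Countable groups as quasi-isometry groups]{Every countable group is the quasi-isometry group of a hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Heim, MacManus, and Mineh proved that every countable group $G$ is the quasi-isometry group of uncountably many pairwise non-quasi-isometric proper geodesic spaces, which can be chosen hyperbolic when $G$ is hyperbolic. We give a short and elementary proof, in which the spaces are hyperbolic for every $G$.

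The rigidity of symmetric spaces is not needed. Our spaces are hyperbolic cones, and their quasi-isometries are controlled by counting the components of the complement of a point in the boundary.
\end{abstract}

\maketitle

\section*{Introduction}

The large-scale symmetries of a metric space $X$ form its \emph{quasi-isometry group} $\QI(X)$. This group is usually enormous, and it is rarely possible to compute it. Nevertheless, Heim, MacManus, and Mineh showed that any countable group $G$ occurs as $\QI(X)$ for uncountably many quasi-isometry classes of proper geodesic spaces $X$, and that these spaces can be chosen hyperbolic if $G$ is a hyperbolic group \cite[Theorem~A]{HMM}. The purpose of this note is to give a short proof of their theorem, in the following stronger form.

\begin{restatable}{alphtheorem}{main}\label{thm:main}
For every countable group $G$, there are $2^{\aleph_0}$ pairwise non-quasi-isometric proper geodesic hyperbolic spaces $X$ with $\QI(X)\cong G$.
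\end{restatable}

Results of this kind go back to Frucht, who realised every finite group as the automorphism group of a graph \cite{Frucht}. The one most relevant here is topological. De Groot and Wille realised every countable group as the homeomorphism group of a Peano continuum \cite{dGW}; see also \cite{dG}. In the same paper they described a dendrite with no non-trivial self-homeomorphism, obtained from an interval by repeatedly attaching stars of distinct degrees at midpoints.

The proof in \cite{HMM} starts from Pansu's theorem that quasi-isometries of the quaternionic hyperbolic plane are close to isometries \cite{Pansu}. Copies of this plane are glued in a pattern supplied by a variant of Frucht's theorem, and two combination theorems are proved to establish the rigidity and the hyperbolicity of the result.

Our strategy is instead to obtain rigidity from the topology of the boundary, as Kapovich and Kleiner did for certain hyperbolic groups \cite{KK}. We attach stars in the manner of de Groot and Wille to a graph on which $G$ acts freely. This produces a proper geodesic space $W$ on which $G$ acts by isometries, and whose one-point compactification $W^+$ has homeomorphism group exactly $G$. We then pass to the hyperbolic cone $\Con(W)$, which is an upper half-space over $W$.

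\begin{alphtheorem}\label{thm:cone}
Let $W$ be an unbounded proper geodesic space. Then $\Con(W)$ is a proper geodesic hyperbolic space. Its boundary is homeomorphic to $W^+$, equivariantly with respect to the isometries of $W$, and the resulting homomorphism $\QI(\Con(W))\to\Homeo(W^+)$ is injective.
\end{alphtheorem}

Theorem~\ref{thm:cone} is essentially known. The cone and its hyperbolicity appear in work of Bonk and Schramm \cite[\S\S7, 10]{BS}, its boundary is described by Huang and Xu \cite{HX}, and Liang and Zhou give a general criterion for the quasi-isometry group to act faithfully on the boundary \cite{LZ}. The contribution of this note is the observation that the cone and the construction of de Groot and Wille together yield Theorem~\ref{thm:main}. We prove everything we need about both, assuming only the textbook facts recalled in Section~\ref{sec:prelims}.

The space $W$ is built in Section~\ref{sec:dgw}. Section~\ref{sec:cones} treats hyperbolic cones and proves Theorem~\ref{thm:cone}, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}.

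\section{Preliminaries}\label{sec:prelims}

We fix notation and state the standard results that will be used.

\subsection{Metric notions}

Let $\lambda\geq1$ and $c\geq 0$. A map $\varphi\colon X\to Y$ of metric spaces is a \emph{$(\lambda,c)$-quasi-isometry} if every point of $Y$ is within $c$ of $\varphi(X)$ and
\[
\lambda^{-1}\dist_X(p,q)-c\leq \dist_Y(\varphi(p),\varphi(q))\leq\lambda\dist_X(p,q)+c
\qquad\text{for all } p,q\in X.
\]
Two quasi-isometries are \emph{equivalent} if they are a bounded distance apart. The classes of quasi-isometries $X\to X$ form the group $\QI(X)$ under composition.

A metric space is \emph{proper} if its closed balls are compact. If $W$ is proper and unbounded, then its one-point compactification $W^+=W\cup\{\infty\}$ is metrisable and contains $W$ as a dense open subset. Isometries of $W$ extend to homeomorphisms of $W^+$ fixing $\infty$.

\subsection{Hyperbolic metric spaces}

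A geodesic space $X$ is \emph{hyperbolic} if there is $\delta\geq0$ such that the distances $d_{ij}=\dist_X(p_i,p_j)$ between any four points satisfy
\begin{equation}\label{eq:four-point}
d_{12}+d_{34}\leq\max\{d_{13}+d_{24},\ d_{14}+d_{23}\}+2\delta.
\end{equation}
This is equivalent to the thin triangles condition \cite[Proposition~III.H.1.22]{BH}. The \emph{Gromov product} at a basepoint $o\in X$ is
\[
\langle p,q\rangle_o=\tfrac12\big(\dist_X(p,o)+\dist_X(q,o)-\dist_X(p,q)\big).
\]
The following facts hold for proper geodesic hyperbolic spaces $X$ and $Y$; see \cite[Chapter~III.H]{BH} and \cite[Chapter~11]{DK}.

\begin{enumerate}
\item[(H1)] The space $X$ is open and dense in a compact metrisable space $X\cup\partial X$, where $\partial X$ is the \emph{Gromov boundary}. A sequence $(p_i)$ in $X$ converges to a point of $\partial X$ if and only if $\langle p_i,p_j\rangle_o\to\infty$ as $i,j\to\infty$.

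\item[(H2)] A quasi-isometry $\varphi\colon X\to Y$ induces a homeomorphism $\partial\varphi\colon\partial X\to\partial Y$, which for an isometry is given by continuous extension. This defines a homomorphism $\partial\colon\QI(X)\to\Homeo(\partial X)$.

\item[(H3)] (Morse lemma.) There is $M=M(\lambda,c,X)\geq 0$ with the following property. If $\varphi\colon X\to X$ is a $(\lambda,c)$-quasi-isometry and $\partial\varphi$ fixes both endpoints of a geodesic line $\ell$, then every point of $\varphi(\ell)$ is within $M$ of $\ell$.
\end{enumerate}

\section{The de Groot--Wille construction}\label{sec:dgw}

In this section we prove a variant of the theorem of de Groot and Wille, in which the group acts by isometries on the complement of a point. Fix a countable group $G$ and an infinite set $S\subseteq\{6,8,10,\dots\}$. Partition $S$ into infinite subsets $S_0,S_1,\dots$, and list the elements of $G$ as $(g_i)_{i\in\N}$, allowing repetitions.

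Let $\Gamma_0$ be the graph with vertex set $G\times\N$ in which each $(g,i)$ is joined by one edge to $(g,i+1)$ and by another edge to $(gg_i,i+1)$. All edges have length $1$. This graph is unbounded, and its vertices have degree at most $4$. It is connected, because the ray on $\{1\}\times\N$ is joined by an edge to the ray on $\{g_i\}\times\N$ for each $i$. The group $G$ acts on $\Gamma_0$ by left multiplication, preserving the two types of edges, and the set of orbits of edges is countably infinite.

\begin{definition}[The space $W_S$]
Suppose that we have defined a $G$-graph $\Gamma_n$ whose edges have length $2^{-n}$ and fall into a countably infinite set of orbits. Choose a bijection from this set to $S_n$, and let $k(e)$ be the number assigned to the orbit of the edge $e$.

Form $\Gamma_{n+1}$ by subdividing each edge $e$ of $\Gamma_n$ at its midpoint $m_e$, and attaching there $k(e)-2$ pendant edges of length $2^{-n-1}$, numbered $1,\dots,k(e)-2$. Thus $m_e$ has degree $k(e)$. An element $g\in G$ takes the $j$th pendant edge at $m_e$ to the $j$th pendant edge at $m_{ge}$. The set of orbits of edges is again countably infinite.

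The inclusions $\Gamma_n\subseteq\Gamma_{n+1}$ are isometric for the path metrics. We define $W=W_S$ to be the completion of $\Gamma_\infty=\bigcup_n\Gamma_n$, with the induced isometric action of $G$. The points $m_e$, taken over all stages, are called \emph{centres}.
\end{definition}

By construction, $k$ induces a bijection from the set of $G$-orbits of centres to $S$.

Collapsing the new pendant edges gives a $G$-equivariant $1$-Lipschitz retraction $\Gamma_{n+1}\to\Gamma_n$ that moves points by at most $2^{-n-1}$. Composing these maps and extending to the completion, we obtain $G$-equivariant $1$-Lipschitz retractions
\[
r_n\colon W\to\Gamma_n\qquad\text{with}\qquad \dist_W(x,r_n(x))\leq 2^{-n}\quad\text{for all }x\in W.
\]

\begin{lemma}\label{lem:W}
The space $W$ is unbounded, proper, and geodesic, and the centres are dense in it. Moreover, $\dist_W(x,gx)\geq1$ for all $x\in W$ and $g\in G-\{1\}$.
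\end{lemma}

\begin{proof}
The space $W$ is unbounded because $\Gamma_0$ is. Each $\Gamma_n$ is a connected, locally finite graph with edges of equal length, so it is proper and geodesic. Since $r_n$ moves points by at most $2^{-n}$, bounded subsets of $W$ are totally bounded. As $W$ is complete, it is proper. Given $x,y\in W$, geodesics from $r_n(x)$ to $r_n(y)$ subconverge to a geodesic from $x$ to $y$ by the Arzel\`a--Ascoli theorem. The centres are dense because every point of $\Gamma_n$ is within $2^{-n-1}$ of one.

Finally, let $e$ be an edge of $\Gamma_0$ containing $r_0(x)$, with endpoints $(a,i)$ and $(b,i+1)$. If $g\neq1$, then $e$ and $ge$ have no common vertex, so $\dist_W(x,gx)\geq\dist_W(r_0(x),gr_0(x))\geq1$.
\end{proof}

The degrees of the centres can be read off from the topology of $W^+$. For $p\in W^+$, write $\nu(p)$ for the number of connected components of $W^+-\{p\}$.

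\begin{lemma}\label{lem:count}
If $p=m_e$ is a centre, then $k(e)-1\leq\nu(p)\leq k(e)$. Every other point $p\in W^+$ has $\nu(p)\leq4$.
\end{lemma}

\begin{proof}
The set $\Gamma_\infty-\{p\}$ is dense in $W^+-\{p\}$. If it is a union of $v<\infty$ connected sets, then taking closures shows that $\nu(p)\leq v$. In particular, $\nu(p)=1$ when $p\notin\Gamma_\infty$.

Suppose that $p\in\Gamma_\infty$. If $p=m_e$ is a centre, choose $n$ so that $e$ is an edge of $\Gamma_{n-1}$; otherwise choose any $n$ with $p\in\Gamma_n$. No edges outside $\Gamma_n$ are attached at $p$. Hence $r_n(x)=p$ implies that $r_j(x)=p$ for all $j\geq n$, and so that $x=p$. In other words, $r_n$ restricts to a map
\[
r_n\colon W-\{p\}\to\Gamma_n-\{p\}.
\]

Let $v$ be the degree of $p$ in $\Gamma_n$, where interior points of edges have degree $2$. Then $v=k(e)$ if $p=m_e$, and $v\leq4$ if $p$ is not a centre. As $\Gamma_n$ is connected, $\Gamma_n-\{p\}$ has at most $v$ components. Each $x\in\Gamma_\infty-\{p\}$ is joined to $r_n(x)$ by a path in $\Gamma_\infty$ on which $r_n$ is constant, and which therefore avoids $p$. So $\Gamma_\infty-\{p\}$ has at most $v$ components, which proves both upper bounds.

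For the lower bound, let $L$ be one of the $k(e)-2$ pendant edges attached at $p=m_e$. The set $L-\{p\}$ is open and closed in $\Gamma_n-\{p\}$, so its preimage under $r_n$ is open and closed in $W-\{p\}$. This preimage is bounded, so it is also open and closed in $W^+-\{p\}$. The $k(e)-2$ sets obtained in this way are non-empty and disjoint, and none contains $\infty$. Hence $\nu(p)\geq k(e)-1$.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{thm:dgw}
The action of $G$ gives an isomorphism $G\to\Homeo(W_S^+)$. Moreover, the homeomorphism type of $W_S^+$ determines $S$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:count}, the centres are exactly the points with $\nu(p)\geq5$, and $k(e)$ is the least even number that is at least $\nu(m_e)$. Therefore the topology of $W^+$ determines $S$, and every homeomorphism of $W^+$ preserves each $G$-orbit of centres.

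The action is faithful by Lemma~\ref{lem:W}. Let $f\in\Homeo(W^+)$. After composing with an element of $G$, we may assume that $f$ fixes a centre, and we must show that $f$ is the identity. The set $F=\{x\in W: f(x)=x\}$ is non-empty and closed in $W$. Given $x\in F$, let $B\subseteq W$ be the open ball of radius $1/2$ about $x$, and consider the open neighbourhood $U=B\cap f^{-1}(B)$ of $x$. If $p\in U$ is a centre, then $p$ and $f(p)$ lie in the same orbit and are less than $1$ apart, so $f(p)=p$ by Lemma~\ref{lem:W}. Since the centres are dense, $U\subseteq F$. Thus $F$ is also open. As $W$ is connected, $F=W$, and $f$ is the identity.
\end{proof}

\section{Hyperbolic cones}\label{sec:cones}

This section proves Theorem~\ref{thm:cone}, which is the combination of Lemmas~\ref{lem:hyperbolic}, \ref{lem:boundary}, and~\ref{lem:injective}. Throughout, $W$ is any unbounded proper geodesic space, and $\mathbf H^2=\R\times(0,\infty)$ is the upper half-plane model of the real hyperbolic plane.

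\subsection{Definition and basic properties}

\begin{definition}[Hyperbolic cone]
The \emph{hyperbolic cone} over $W$ is the set $X=\Con(W)=W\times(0,\infty)$, where the distance between $p=(x,s)$ and $q=(y,t)$ is the distance in $\mathbf H^2$ between $(0,s)$ and $(\dist_W(x,y),t)$. That is,
\begin{equation}\label{eq:metric}
\cosh\dist_X(p,q)=1+\frac{\dist_W(x,y)^2+(s-t)^2}{2st}.
\end{equation}
An isometry $g$ of $W$ acts isometrically on $X$ by $g(x,s)=(gx,s)$.
\end{definition}

To check the triangle inequality for $(x,s)$, $(y,t)$, and $(z,u)$, put $a=\dist_W(x,y)$ and $b=\dist_W(y,z)$. Apply the triangle inequality in $\mathbf H^2$ to $(0,s)$, $(a,t)$, and $(a+b,u)$, and use that $\dist_W(x,z)\leq a+b$ and that \eqref{eq:metric} is increasing in the distance in $W$. Thus $\dist_X$ is a metric, and by \eqref{eq:metric} it induces the product topology.

We record two estimates for $p=(x,s)$ and $q=(y,t)$. Moving vertically and then horizontally in $\mathbf H^2$ shows that
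\begin{equation}\label{eq:upper}
\dist_X(p,q)\leq|\log(s/t)|+\dist_W(x,y)/t.
\end{equation}
In the other direction,
\begin{equation}\label{eq:lower}
\dist_X(p,q)\leq R\quad\Longrightarrow\quad |\log(s/t)|\leq R\ \text{ and }\ \dist_W(x,y)\leq e^Rt.
\end{equation}
Indeed, the right-hand side of \eqref{eq:metric} is at least $\cosh\log(s/t)$, which gives the first bound, and then $\dist_W(x,y)^2\leq2st(\cosh R-1)\leq st\,e^R\leq e^{2R}t^2$.

It is also convenient to use the symmetric function
\[
\rho(p,q)=\sqrt{\dist_W(x,y)^2+(s+t)^2},
\]
defined for all $p,q\in W\times[0,\infty)$. It satisfies the triangle inequality, since $\dist_W(x,y)$ and $s+t$ both do. Equation~\eqref{eq:metric} can be rewritten as $2\cosh(\dist_X(p,q)/2)=\rho(p,q)/\sqrt{st}$, so for $p,q\in X$ we have
\begin{equation}\label{eq:rho}
\frac{\rho(p,q)}{2\sqrt{st}}\leq e^{\dist_X(p,q)/2}\leq\frac{\rho(p,q)}{\sqrt{st}}.
\end{equation}

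\begin{lemma}\label{lem:hyperbolic}
The space $X$ is proper, geodesic, and hyperbolic.
\end{lemma}

\begin{proof}
By \eqref{eq:lower}, each closed ball of $X$ lies in the product of a closed ball of $W$ and a compact subinterval of $(0,\infty)$. Hence $X$ is proper. If $\gamma\colon[0,a]\to W$ is a geodesic, then $(r,t)\mapsto(\gamma(r),t)$ isometrically embeds the convex set $[0,a]\times(0,\infty)\subseteq\mathbf H^2$ in $X$. We call its image the \emph{strip over $\gamma$}. Any two points lie in such a strip, so $X$ is geodesic.

For hyperbolicity we argue as in \cite[\S7]{BS}. Take four points $p_i=(x_i,t_i)$ and write $\rho_{ij}=\rho(p_i,p_j)$. We claim that
\[
\rho_{12}\rho_{34}\leq4\max\{\rho_{13}\rho_{24},\ \rho_{14}\rho_{23}\}.
\]
By symmetry we may assume that $\rho_{13}$ is the least of $\rho_{13},\rho_{14},\rho_{23},\rho_{24}$. The triangle inequality then gives $\rho_{12}\leq2\rho_{23}$ and $\rho_{34}\leq2\rho_{14}$, proving the claim. Dividing by $\sqrt{t_1t_2t_3t_4}$ and applying \eqref{eq:rho} yields \eqref{eq:four-point} with $\delta=\log16$.
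\end{proof}

\subsection{The boundary of the cone}

Let $\widehat X$ be the one-point compactification of $W\times[0,\infty)$. This is a compact metrisable space in which $X$ is open and dense. We identify $\widehat X-X=(W\times\{0\})\cup\{\infty\}$ with $W^+$.

\begin{lemma}\label{lem:boundary}
The identity of $X$ extends to a homeomorphism $\widehat X\to X\cup\partial X$. In particular, $\partial X$ is homeomorphic to $W^+$, equivariantly with respect to the isometries of $W$.
\end{lemma}

\begin{proof}
Fix a basepoint $o\in W\times\{1\}$. For $p,q\in W\times[0,\infty)$, set
\[
h(p)=\frac1{\rho(p,o)}\qquad\text{and}\qquad\sigma(p,q)=h(p)\,h(q)\,\rho(p,q).
\]
By \eqref{eq:rho}, all $p,q\in X$ satisfy
\begin{equation}\label{eq:sigma}
\tfrac12\,\sigma(p,q)\leq e^{-\langle p,q\rangle_o}\leq4\,\sigma(p,q).
\end{equation}
The function $h$ extends continuously to $\widehat X$ by $h(\infty)=0$. The triangle inequality for $\rho$ gives $|\sigma(p,q)-h(p)|\leq h(q)$, so $\sigma$ extends continuously to $\widehat X\times\widehat X$ by $\sigma(p,\infty)=\sigma(\infty,p)=h(p)$. This extension vanishes at $(p,q)$ exactly when $p=q\in W^+$.

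As $\widehat X$ is compact, it follows that a sequence $(p_i)$ in $X$ converges to a point of $W^+$ if and only if $\sigma(p_i,p_j)\to0$ as $i,j\to\infty$. By \eqref{eq:sigma} and (H1), the same sequences of points of $X$ therefore converge in $\widehat X$ and in $X\cup\partial X$. By interleaving, two such sequences have the same limit in one space if and only if they do in the other. So the identity of $X$ extends to a bijection that preserves the limits of these sequences. It is a homeomorphism, since both spaces are metrisable and $X$ is dense in each. Equivariance holds on $X$, and hence everywhere by continuity.
\end{proof}

\begin{lemma}\label{lem:injective}
The homomorphism $\partial\colon\QI(X)\to\Homeo(\partial X)$ is injective.
\end{lemma}

\begin{proof}
Let $\varphi\colon X\to X$ be a $(\lambda,c)$-quasi-isometry such that $\partial\varphi$ is the identity. Take $M$ as in (H3), and put $R=2\lambda+c+M$. Let $p=(x,t)\in X$, and write $\varphi(p)=(z,u)$.

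Since $W$ is connected and unbounded, there is $y\in W$ with $\dist_W(x,y)=2t$. The strip over a geodesic from $x$ to $y$ contains an ideal triangle, whose sides are the vertical lines over $x$ and $y$ and a semicircle of Euclidean radius $t$. The horizontal segment crossing the strip at height $t$ has length $2$, contains $p$, and meets all three sides. By (H3), the point $\varphi(p)$ is therefore within $R$ of all three sides.

We apply \eqref{eq:lower} to each side. The vertical sides give $\dist_W(x,z)\leq e^Ru$ and $\dist_W(y,z)\leq e^Ru$, whence $t\leq e^Ru$. Points of the semicircle have height at most $t$, so $u\leq e^Rt$. Now \eqref{eq:upper} gives
\[
\dist_X(p,\varphi(p))\leq|\log(t/u)|+\dist_W(x,z)/u\leq R+e^R.
\]
This bound does not depend on $p$, so $\varphi$ is equivalent to the identity.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

It remains to put the two constructions together.

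\main*

\begin{proof}
For each infinite set $S\subseteq\{6,8,10,\dots\}$, let $X_S=\Con(W_S)$. By Lemma~\ref{lem:W} and Theorem~\ref{thm:cone}, this is a proper geodesic hyperbolic space with boundary $W_S^+$. The isometric action of $G$ on $X_S$ gives homomorphisms
\[
G\longrightarrow\QI(X_S)\overset{\partial}{\longrightarrow}\Homeo(W_S^+)
\]
whose composite is the action of $G$ on $W_S^+$. The composite is an isomorphism by Theorem~\ref{thm:dgw}, and $\partial$ is injective by Theorem~\ref{thm:cone}. Hence both maps are isomorphisms.

If $X_S$ and $X_{S'}$ are quasi-isometric, then $W_S^+$ and $W_{S'}^+$ are homeomorphic by (H2), and so $S=S'$ by Theorem~\ref{thm:dgw}. There are $2^{\aleph_0}$ choices of $S$, which completes the proof.
\end{proof}

\begin{remark}
The spaces $X_S$ are uniformly strongly QI-rigid in the sense of \cite{HMM}. Indeed, if $\varphi$ is a $(\lambda,c)$-quasi-isometry of $X_S$, then $\partial\varphi=\partial g$ for some $g\in G$. The proof of Lemma~\ref{lem:injective}, applied to $g^{-1}\varphi$, bounds the distance from $\varphi$ to the isometry $g$ in terms of $\lambda$, $c$, and $X_S$ alone.
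\end{remark}

\begin{thebibliography}{99}

\bibitem{BS}
M.~Bonk and O.~Schramm.
Embeddings of Gromov hyperbolic spaces.
\emph{Geom. Funct. Anal.}, 10(2):266--306, 2000.

\bibitem{BH}
M.~R. Bridson and A.~Haefliger.
\emph{Metric spaces of non-positive curvature}.
Grundlehren der mathematischen Wissenschaften 319. Springer, 1999.

\bibitem{dG}
J.~de~Groot.
Groups represented by homeomorphism groups I.
\emph{Math. Ann.}, 138:80--102, 1959.

\bibitem{dGW}
J.~de~Groot and R.~J. Wille.
Rigid continua and topological group-pictures.
\emph{Arch. Math.}, 9:441--446, 1958.

\bibitem{DK}
C.~Dru\c{t}u and M.~Kapovich.
\emph{Geometric group theory}.
Colloquium Publications 63. American Mathematical Society, 2018.

\bibitem{Frucht}
R.~Frucht.
Herstellung von Graphen mit vorgegebener abstrakter Gruppe.
\emph{Compositio Math.}, 6:239--250, 1939.

\bibitem{HMM}
P.~Heim, J.~MacManus, and L.~Mineh.
Realising all countable groups as quasi-isometry groups.
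arXiv:2601.06261, 2026.

\bibitem{HX}
M.~Huang and Z.~Xu.
Quasi-symmetries between metric spaces and rough quasi-isometries between their infinite hyperbolic cones.
arXiv:2211.15020, 2022.

\bibitem{KK}
M.~Kapovich and B.~Kleiner.
Hyperbolic groups with low-dimensional boundary.
\emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 33(5):647--669, 2000.

\bibitem{LZ}
H.~Liang and Q.~Zhou.
Boundary rigidity of Gromov hyperbolic spaces.
arXiv:2209.03747, 2022.

\bibitem{Pansu}
P.~Pansu.
M\'etriques de Carnot--Carath\'eodory et quasiisom\'etries des espaces sym\'etriques de rang un.
\emph{Ann. of Math. (2)}, 129(1):1--60, 1989.

\end{thebibliography}

\end{document}
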